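\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{On the alignment of upper order statistics in scale-free inhomogeneous random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a scale-free inhomogeneous random graph, the largest degrees tend to appear in the same order as the largest weights. For Norros-Reittu and Chung-Lu graphs with tail index $\alpha$, Cirkovic, Wang and Cline proved that the two orders agree with high probability on the top $k(n) = o(n^{1/(4\alpha+1)}/\log^\alpha n)$ nodes. In this paper, we prove their theorem by a single first-moment computation. We count the pairs of nodes whose degrees and weights are ordered differently, and bound the expected count by a Gaussian integral. The proof needs no estimates for the spacings of order statistics and no uniform concentration of the degrees, and it treats both models at once. It also removes the logarithmic factor, and we show that the resulting growth condition is necessary. A separate short argument recovers the asymptotic normality of three degree-based tail index estimators.
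\end{abstract}

\medskip

\section{Introduction}

A network is called scale-free when the fraction of its nodes with degree above $j$ decays roughly like $j^{-\alpha}$ for some tail index $\alpha > 0$ \cite{barabasi1999, voitalov2019}. Two standard models with this property are the inhomogeneous random graphs of Chung and Lu \cite{chung2002} and of Norros and Reittu \cite{norros2006}. In both, every node carries an unobserved heavy-tailed weight, and its degree is a noisy measurement of that weight. It is natural to ask how far down the list of largest weights the degrees give the correct ranking.

Bhattacharjee and Schulte \cite{bhattacharjee2022} showed that the nodes of large degree correspond to the nodes of large weight, and deduced that the Hill estimator is consistent. Cirkovic, Wang and Cline \cite{cirkovic2024} then proved that the top $k(n)$ nodes are ranked exactly, with probability tending to one, when $k(n) = o(n^{1/(4\alpha+1)}/\log^\alpha n)$. They named this property the \emph{alignment of upper order statistics} and used it to prove central limit theorems for tail index estimators. Their proof of alignment, the only one known to us, goes through eleven lemmas. It bounds the spacings of the upper weights through R\'enyi's representation, confines the degrees to windows around their weights in each model separately, and finally excludes interference from the remaining nodes. More recently, Andreis, Avena, Hazra and Matteini \cite{andreis2026} showed that the extreme degrees follow the order of the weights in a model with infinite mean. Wang \cite{wang2026} obtained Gaussian limits for the degree tail of Norros-Reittu graphs with Pareto weights at ranks of order $n^{2/(\alpha+2)}$, well beyond the range of alignment.

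The same ranking question has been studied outside network science. Dyer and Owen \cite{dyer2012} considered independent Poisson counts with deterministic power-law means. They summed a Chernoff bound for the difference of two Poisson variables over consecutive pairs, and dealt with lower-ranked items by a second argument. In their setting a logarithmic factor cannot be dropped. Hall and Miller \cite{hall2010} considered iid attributes observed with small additive noise, independent of the attributes. For polynomial tails they found a necessary and sufficient condition with no logarithm.

In this paper, we give a short proof of the alignment theorem of \cite{cirkovic2024}. We borrow the two-variable bound of Dyer and Owen, which survives the dependence between two degrees because the shared edge cancels. We then apply it to all pairs of \emph{unsorted} nodes in which the heavier node has a large weight. Two unsorted weights are independent, so the union bound is an elementary double integral. This gives alignment for all $k(n) = o(n^{1/(4\alpha+1)})$, with the same assumptions on the weights as in \cite{cirkovic2024}.

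Section~\ref{sec:IRG} defines the models and lists the assumptions. Section~\ref{sec:orderstat} states the alignment theorem and its converse, Section~\ref{sec:application} treats tail index estimators, and Section~\ref{sec:conclusion} concludes. The proofs are in Section~\ref{sec:proof}. The whole proof of the alignment theorem is contained in Sections~\ref{sec:pair} and~\ref{sec:ord_proof}.

\subsection{Notation}

We write $[n] = \{1, \dots, n\}$, and $x_{(1)} \geq \dots \geq x_{(n)}$ for the decreasing rearrangement of $x_1, \dots, x_n$. Limits are taken as $n \rightarrow \infty$, and dependence on $n$ is usually suppressed. Throughout, $k = k(n)$ is a sequence of integers with $k \rightarrow \infty$ and $k/n \rightarrow 0$. Probability and expectation given the weights are denoted by $\PP_W$ and $\EE_W$.

\section{Scale-free inhomogeneous random graph models}\label{sec:IRG}

\subsection{Norros-Reittu and Chung-Lu graphs}

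Let $W_1, \dots, W_n$ be iid with a continuous distribution function $F$ on $(0, \infty)$. Put $L = \sum_{i=1}^n W_i$ and $p_{ij} = W_iW_j/L$. Given the weights, the entries $A_{ij} = A_{ji}$, $1 \leq i \leq j \leq n$, of the adjacency matrix are independent, with
\begin{align*}
A_{ij} &\sim \text{Poisson}(p_{ij}) && \text{in the Norros-Reittu model}, \\
A_{ij} &\sim \text{Bernoulli}(\min\{p_{ij}, 1\}) && \text{in the Chung-Lu model}.
\end{align*}
The degree of node $i$ is $D_i = \sum_{j=1}^n A_{ij}$. The weights are almost surely distinct, and we let $v(r)$ be the node with the $r$-th largest weight. Renaming $v(r)$ as $r$ gives exactly the ordered model of \cite{cirkovic2024}. We keep the original labels.

\subsection{Assumptions on the weights}

Let $U(t) = \inf\{x : F(x) \geq 1 - 1/t\}$ for $t > 1$, and let $\gamma = 1/\alpha$. We use the two assumptions of \cite{cirkovic2024}. The first is regular variation,
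\begin{align}
\label{eq:rv}
\lim_{t \rightarrow \infty} \frac{U(tx)}{U(t)} = x^\gamma, \qquad x > 0.
\end{align}
The second keeps the large weights from clustering: for some $t_0 > 1$ and $\eta \in [0, 1)$,
\begin{align}
\label{eq:Ulower}
\frac{U(tx)}{U(t)} \geq (1 - \eta)x^\gamma + \eta, \qquad t \geq t_0, \ x \geq 1.
\end{align}
Setting $t = t_0$ in \eqref{eq:Ulower} shows that, for a constant $c_0 > 0$,
\begin{align}
\label{eq:power}
U(t) \geq c_0 t^\gamma, \qquad t \geq t_0.
\end{align}

\section{Alignment of upper order statistics}\label{sec:orderstat}

Let $R_r = \#\{j \in [n] : D_j \geq D_{v(r)}\}$ be the degree rank of the node with the $r$-th largest weight. Alignment is the event
\begin{align*}
\mathcal{A} = \left\{ (R_1, \dots, R_k) = (1, \dots, k) \right\}.
\end{align*}
Equivalently, each of the $k$ heaviest nodes has a strictly larger degree than every node lighter than itself.

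\begin{theorem}
\label{thm:order}
Let \eqref{eq:rv} and \eqref{eq:Ulower} hold, with $\alpha > 0$ in the Norros-Reittu model and $\alpha > 2$ in the Chung-Lu model. If
\begin{align}
\label{eq:rate}
k^4/U(n/k) \rightarrow 0,
\end{align}
then $\PP(\mathcal{A}) \rightarrow 1$. In particular, $\PP(\mathcal{A}) \rightarrow 1$ whenever $k = o(n^{1/(4\alpha+1)})$.
\end{theorem}

The last assertion follows from \eqref{eq:power}, which gives $k^4/U(n/k) \leq c_0^{-1}(k^{4\alpha+1}/n)^{\gamma}$ for large $n$. Thus Theorem~\ref{thm:order} contains Theorem 1 of \cite{cirkovic2024}, which requires $k \log^\alpha n = o(n^{1/(4\alpha+1)})$.

Theorem~\ref{thm:order} is proved in Section~\ref{sec:ord_proof}, and the idea is that of the birthday problem. On the square-root scale, a degree differs from its weight by an amount of order one. On the same scale, most of the top $k$ weights are scattered over an interval with length of order $\sqrt{U(n/k)}$. About $k^2/\sqrt{U(n/k)}$ pairs are therefore close enough to change places, and \eqref{eq:rate} says that this number vanishes. No logarithm appears because we never ask all degrees to be near their weights simultaneously.

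The simulations in \cite{cirkovic2024} suggested that the exponent $1/(4\alpha+1)$ is the right one. The following converse, proved in Section~\ref{sec:converse}, confirms this when $U(t)$ is of order $t^\gamma$, as it is for Pareto weights.

\begin{theorem}
\label{thm:converse}
Let \eqref{eq:rv} hold, with $\alpha > 0$ in the Norros-Reittu model and $\alpha > 2$ in the Chung-Lu model. If $\PP(\mathcal{A}) \rightarrow 1$, then \eqref{eq:rate} holds.
\end{theorem}

These two theorems parallel the polynomial case of \cite[Theorem 1]{hall2010}. Formally inserting noise of unit size and the tail index $2\alpha$ of $\sqrt{W_1}$ into the rate found there gives $n^{1/(4\alpha+1)}$. That result does not apply here, since its noise must be independent of the attributes and polynomially small in the number of items.

\section{Application to tail index estimators}\label{sec:application}

In \cite{cirkovic2024}, alignment is applied to the Hill, Pickands and probability weighted moment (PWM) estimators of $\gamma$. For $x = (x_1, \dots, x_n)$, these are
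\begin{gather*}
\hat{\gamma}^{\text{Hill}}_x = \frac{1}{k-1}\sum_{i=1}^{k-1} \log\frac{x_{(i)}}{x_{(k)}}, \qquad
\hat{\gamma}^{\text{Pick}}_x = \log_2 \frac{x_{(k)} - x_{(2k)}}{x_{(2k)} - x_{(4k)}}, \\
\hat{\gamma}^{\text{PWM}}_x = \frac{I^{(1)}_x - 4I^{(2)}_x}{I^{(1)}_x - 2I^{(2)}_x}, \qquad
I^{(q)}_x = \frac{1}{k-1}\sum_{i=1}^{k-1} \left(\frac{i}{k-1}\right)^{q-1}\left(x_{(i)} - x_{(k)}\right).
\end{gather*}
The usual second order condition asks for some $\rho \leq 0$ and a function $B(t) \rightarrow 0$ of constant sign with
\begin{align}
\label{eq:2rv}
\lim_{t \rightarrow \infty} \frac{U(tx)/U(t) - x^\gamma}{B(t)} = x^\gamma \int_1^x s^{\rho - 1}\,ds, \qquad x > 0.
\end{align}
We recall the classical results for the iid weights \cite[Theorems 2.4.8, 3.2.5, 3.3.5 and 3.6.1]{haan2006}. If \eqref{eq:2rv} holds and $\sqrt{k}B(n/k) \rightarrow 0$, then for fixed $m \in \mathbb{N}$, $q \in \{1, 2\}$ and $\ell \in \{\text{Hill}, \text{Pick}, \text{PWM}\}$,
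\begin{align}
\label{eq:iid}
\frac{W_{(mk)}}{U(n/k)} \xrightarrow{p} m^{-\gamma}, \quad
\frac{I^{(q)}_W}{U(n/k)} \xrightarrow{p} \frac{\gamma}{q(q - \gamma)}, \quad
\sqrt{k}\left(\hat{\gamma}^\ell_W - \gamma\right) \Rightarrow N(0, \tau^\ell).
\end{align}
The statements about $I^{(q)}_W$ and the PWM estimator require $\alpha > 2$. The variances are $\tau^{\text{Hill}} = \gamma^2$,
\begin{align*}
\tau^{\text{Pick}} = \frac{\gamma^2(2^{2\gamma+1} + 1)}{4(\log 2)^2(2^\gamma - 1)^2}, \qquad
\tau^{\text{PWM}} = \frac{(1-\gamma)(2-\gamma)^2(1 - \gamma + 2\gamma^2)}{(1 - 2\gamma)(3 - 2\gamma)}.
\end{align*}
The estimators depend on the sorted degrees only, and not on the nodes that carry them. For this reason the limits pass to the degrees without alignment and without \eqref{eq:Ulower}.

\begin{theorem}
\label{thm:normal}
Let \eqref{eq:rv} and \eqref{eq:2rv} hold, with $\alpha > 0$ in the Norros-Reittu model and $\alpha > 2$ in the Chung-Lu model. If $\sqrt{k}B(n/k) \rightarrow 0$ and $k\log(n)/U(n/k) \rightarrow 0$, then
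\begin{align*}
\sqrt{k}\left(\hat{\gamma}^\ell_D - \gamma\right) \Rightarrow N(0, \tau^\ell)
\end{align*}
for $\ell \in \{\textup{Hill}, \textup{Pick}\}$, and also for $\ell = \textup{PWM}$ when $\alpha > 2$.
\end{theorem}

The proof is in Section~\ref{sec:tail_approx}. Under \eqref{eq:power}, the last growth condition holds as soon as $k^{\alpha+1}\log^\alpha n = o(n)$. Hence Theorem~\ref{thm:normal} contains Theorems 2 and 3 of \cite{cirkovic2024}.

\section{Conclusion}\label{sec:conclusion}

Alignment of the upper order statistics is decided by pairs of nodes with nearly equal weights, and counting those pairs gives the exact condition $k^4 = o(U(n/k))$. The graph enters the proof of Theorem~\ref{thm:order} only through Lemma~\ref{lem:pair} below, which compares two degrees. The proof therefore applies to any other model on iid weights that satisfies the same comparison, even with a smaller constant in the exponent.

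\section{Proofs}\label{sec:proof}

\subsection{Comparing two degrees}\label{sec:pair}

Let $G$ be the sure event in the Norros-Reittu model. In the Chung-Lu model let $G = \{W_{(1)}^2 \leq L\}$, as in \cite{bhattacharjee2022, cirkovic2024}. There $\alpha > 2$ gives $\EE W_1^2 < \infty$, so $W_{(1)}^2/n \xrightarrow{p} 0$, while $L/n \xrightarrow{p} \EE W_1 > 0$. Hence $\PP(G) \rightarrow 1$ in both models. On $G$, each $A_{ij}$ is conditionally Poisson or Bernoulli with mean $p_{ij}$, and in either case
\begin{align}
\label{eq:pgf}
\EE_W s^{A_{ij}} \leq e^{p_{ij}(s - 1)}, \qquad s > 0.
\end{align}
For two independent Poisson variables, the next bound and its proof are due to Dyer and Owen \cite[Lemma 1]{dyer2012}.

\begin{lemma}
\label{lem:pair}
On $G$, if $W_i > W_j$, then $\PP_W(D_i \leq D_j) \leq e^{-(\sqrt{W_i} - \sqrt{W_j})^2}$.
\end{lemma}

\begin{proof}
The variables $D_i - A_{ij}$ and $D_j - A_{ij}$ are sums over disjoint sets of conditionally independent entries, with means $W_i - p_{ij}$ and $W_j - p_{ij}$. For $s \geq 1$, Markov's inequality and \eqref{eq:pgf} give
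\begin{align*}
\PP_W(D_i \leq D_j) \leq \EE_W s^{D_j - D_i}
&\leq e^{(W_j - p_{ij})(s - 1) + (W_i - p_{ij})(1/s - 1)} \\
&\leq e^{W_j(s - 1) + W_i(1/s - 1)},
\end{align*}
since $s + 1/s \geq 2$. Take $s = \sqrt{W_i/W_j}$.
\end{proof}

\subsection{Upper order statistic alignment}\label{sec:ord_proof}

The variables $X_i = n(1 - F(W_i))$ are iid and uniform on $(0, n)$. Almost surely, heavier nodes have smaller $X_i$, and
\begin{align*}
\sqrt{W_i} = g(X_i), \qquad \text{where } g(x) = \sqrt{U(n/x)} \text{ is non-increasing}.
\end{align*}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Take $n$ so large that $n/(3k) \geq t_0$, and put
\begin{align*}
u = U(n/(3k)), \qquad c = (1 - \eta)\gamma/2, \qquad \lambda = c\sqrt{u}/(3k).
\end{align*}
For $0 < x \leq y \leq 3k$, assumption \eqref{eq:Ulower} and the weighted AM--GM inequality give $g(x)/g(y) \geq (y/x)^c \geq 1 + c\log(y/x) \geq 1 + c(y - x)/y$. Since $g(y) \geq \sqrt{u}$,
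\begin{align}
\label{eq:slope}
g(x) - g(y) \geq \lambda(y - x), \qquad 0 < x \leq y \leq 3k.
\end{align}
By monotonicity, it follows that $g(x) - g(y) \geq \lambda k$ when $x \leq 2k$ and $y > 3k$.

Define
\begin{align*}
N = \#\{i : X_i \leq 2k\}, \qquad Z = \#\{(i, j) : X_i \leq 2k, \ X_i < X_j, \ D_i \leq D_j\}.
\end{align*}
If $N \geq k$ and $Z = 0$, then $\mathcal{A}$ occurs. As $N$ is binomial with mean $2k$, Chebyshev's inequality gives $\PP(N < k) \leq 2/k$. There are fewer than $n^2$ pairs $(X_i, X_j)$ with $i \neq j$, each with density $n^{-2}$. So by Lemma~\ref{lem:pair}, splitting the inner integral at $y = 3k$,
\begin{align*}
\EE[Z 1_G] \leq \int_0^{2k}\!\!\int_x^n e^{-(g(x) - g(y))^2}\,dy\,dx
\leq 2k\left( \int_0^\infty e^{-\lambda^2h^2}\,dh + ne^{-\lambda^2k^2} \right).
\end{align*}
The last integral is less than $1/\lambda$. Therefore
\begin{align*}
\PP(\mathcal{A}^c) \leq \PP(G^c) + \frac{2}{k} + \frac{6k^2}{c\sqrt{u}} + n^2e^{-c^2u/9}.
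\end{align*}
The first two terms tend to zero. So does the third, by \eqref{eq:rate} and $u \sim 3^{-\gamma}U(n/k)$. Finally, for large $n$ we have $u \geq k^4$, and $u \geq c_0(n/(3k))^\gamma$ by \eqref{eq:power}. One of $k$ and $n/k$ is at least $\sqrt{n}$, so $u$ eventually exceeds a fixed positive power of $n$, and the fourth term tends to zero.
\end{proof}

\subsection{Necessity of the growth condition}\label{sec:converse}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Suppose \eqref{eq:rate} fails. By \eqref{eq:rv}, there is a constant $C$ such that $g(k/4) \leq Ck^2$ along a subsequence, to which we restrict $n$. Let $J = \{i : k/4 \leq X_i \leq k/2\}$ and $m = \lceil k/5 \rceil$. By Chebyshev's inequality, with probability tending to one, $|J| \geq m$ and at most $k$ nodes have $X_i \leq k/2$. The nodes of $J$ are then among the $k$ heaviest.

Given $J$, the variables $\sqrt{W_i}$, $i \in J$, are iid with values in $(0, Ck^2]$. Cut this interval into $k^2$ cells of length $C$. By Maclaurin's inequality for elementary symmetric polynomials, the probability that $m$ iid variables fall in distinct cells is largest when the cells are equally likely. It is thus at most
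\begin{align*}
\prod_{r=0}^{m-1}\left(1 - r/k^2\right) \leq e^{-m(m-1)/(2k^2)} \rightarrow e^{-1/50} < 1.
\end{align*}
So with probability bounded away from zero, there are $i, j \in J$ among the $k$ heaviest nodes with $0 < \sqrt{W_i} - \sqrt{W_j} \leq C$. In the Chung-Lu model we may also require $W_{(1)}^2 \leq L/2$, since $W_{(1)}^2/L \xrightarrow{p} 0$.

Condition on such weights and fix such a pair. Then $D_i - D_j$ has mean $W_i - W_j \leq 2C\sqrt{W_i}$. Its variance $\sigma^2$ is at least that of $D_i - A_{ij}$. Each entry has variance at least half its mean, and $W_j \leq L/2$, so
\begin{align*}
\sigma^2 \geq \tfrac{1}{2}W_i(1 - W_j/L) \geq W_i/4 \geq U(2n/k)/4 \rightarrow \infty.
\end{align*}
By the Berry--Esseen theorem, a signed sum of independent Bernoulli variables with variance $\sigma^2$ has, after standardization, a distribution function within $O(1/\sigma)$ of the standard normal one, $\Phi$. The constant is absolute, so the same holds for Poisson summands by passing to the limit. Hence $\PP_W(D_i \leq D_j) \geq \Phi(-4C) - o(1)$, uniformly over such weights. It follows that $\PP(\mathcal{A}^c)$ stays bounded away from zero along the subsequence.
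\end{proof}

\subsection{Approximating tail index estimators}\label{sec:tail_approx}

\begin{lemma}
\label{lem:sort}
We have $\PP\left( \max_{i \in [n]} \left|\sqrt{D_{(i)}} - \sqrt{W_{(i)}}\right| > \sqrt{2\log n} \right) \leq \PP(G^c) + 2/n$.
\end{lemma}

\begin{proof}
Work on $G$. For $x > 0$ and $s = \sqrt{x/W_i}$, \eqref{eq:pgf} and $\log(1/s) \leq 1/s - 1$ give
\begin{align*}
\EE_W s^{D_i - x} \leq e^{W_i(s - 1) + x(1/s - 1)} = e^{-(\sqrt{x} - \sqrt{W_i})^2}.
\end{align*}
This bounds $\PP_W(D_i \geq x)$ if $x > W_i$, and $\PP_W(D_i \leq x)$ if $x < W_i$. Thus $|\sqrt{D_i} - \sqrt{W_i}| > \sqrt{2\log n}$ has conditional probability at most $2n^{-2}$. Sum over $i$, and note that sorting two vectors does not increase their distance in the maximum norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Let $b = U(n/k)$. By Lemma~\ref{lem:sort} and $W_{(4k)}/b \xrightarrow{p} 4^{-\gamma}$,
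\begin{align*}
\delta := \max_{i \leq 4k}\left|\frac{D_{(i)}}{W_{(i)}} - 1\right| = O_p\left(\sqrt{\log(n)/b}\right) = o_p(k^{-1/2}).
\end{align*}
By \eqref{eq:iid} and Slutsky's theorem, it is enough to show that replacing $W$ by $D$ changes each estimator by $O_p(\delta)$.

In the Hill estimator, each logarithm changes by at most $4\delta$ once $\delta \leq 1/2$.

The Pickands estimator is a function of $(x_{(k)} - x_{(2k)})/b$ and $(x_{(2k)} - x_{(4k)})/b$. Each of these changes by at most $2\delta W_{(k)}/b = O_p(\delta)$. For $x = W$ they converge in probability to positive constants, near which the function is Lipschitz.

The PWM estimator is a function of $I^{(1)}_x/b$ and $I^{(2)}_x/b$. Each of these changes by at most $\delta(I^{(1)}_W + 2W_{(k)})/b = O_p(\delta)$. This function is Lipschitz near the limits in \eqref{eq:iid}, since its denominator there equals $\gamma/(1 - \gamma) - \gamma/(2 - \gamma) > 0$.
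\end{proof}

\end{document}
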